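\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fA}{\mathfrak A}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tp}{top}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Fourth secant varieties of Veronese embeddings]{On the prime ideals of fourth secant varieties of\\ Veronese embeddings of arbitrary degree}
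\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Furukawa and Han proved that the prime ideal of $\sigma_4(v_3(\PP^3))$ is a Gorenstein ideal generated by quintics. We determine the prime ideal of $\sigma_4(v_d(\PP^n))$ in all remaining degrees: for every $d\ge4$ and every $n$, it is generated by the $5$-minors of the first four symmetric flattenings. We also show that the cone over $\sigma_4(v_d(\PP^n))$ is normal with rational singularities for all $d\ge3$, so that the variety is arithmetically Cohen--Macaulay. For $d,n\ge3$, it is arithmetically Gorenstein exactly when $(d,n)=(3,3)$, $(3,5)$ or $(4,3)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field is $\CC$. Let $V$ be the space of linear forms on $\PP^n$, and put $W=S^dV$. The cone over the $k$-secant variety $\sigma_k(v_d(\PP^n))$ is the closure of the set of sums $p_1^d+\dots+p_k^d\in W^*$ with $p_s\in V^*$. The \emph{symmetric flattening} $\phi_{a,d-a}$ assigns to $f\in W^*$ the bilinear form $(u,v)\mapsto f(uv)$ on $S^aV\times S^{d-a}V$. Its $(k+1)$-minors vanish on $\sigma_k(v_d(\PP^n))$.

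Such minors generate the prime ideal when $d=2$ or $n=1$, which is classical, and when $k=2$ \cite{Kan,Rai}. For sufficiently positive embeddings of a smooth variety of dimension $n$, generation in degree $k+1$ is known when the Hilbert scheme of $k$ points is smooth, that is, for $n\le2$ or $k\le3$ \cite{ENP,CLPS}. See \cite{AP} for determinantal presentations and \cite{CP} for effective results within that range. The first case outside it is $k=4$, $n\ge3$.

In this case Furukawa and Han \cite[Theorem~1 and Corollary~2]{FH} settled $d=3$. They showed that $I(\sigma_4(v_3(\PP^3)))$ is a Gorenstein ideal with $36$ quintic generators, and deduced that $I(\sigma_4(v_3(\PP^n)))$ is generated by quintics. Our main result covers every degree.

\begin{theorem}\label{main}
Let $n\ge2$.
\begin{enumerate}
\item[(i)] For every $d\ge4$, the prime ideal $I(\sigma_4(v_d(\PP^n)))$ is generated by the $5$-minors of the flattenings $\phi_{a,d-a}$ with $1\le a\le4$.
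\item[(ii)] For every $d\ge3$, the affine cone over $\sigma_4(v_d(\PP^n))$ is normal and has rational singularities. In particular, $\sigma_4(v_d(\PP^n))$ is projectively normal and arithmetically Cohen--Macaulay.
\end{enumerate}
\end{theorem}

Together with \cite{FH} and the classical cases, this shows that the ideal of the fourth secant variety of any Veronese variety is generated in degree $5$. It also lets us decide how far the Gorenstein property in \cite{FH} extends.

\begin{corollary}\label{gor}
For $d,n\ge3$, the variety $\sigma_4(v_d(\PP^n))$ is arithmetically Gorenstein if and only if $(d,n)=(3,3)$, $(3,5)$ or $(4,3)$.
\end{corollary}

Table~\ref{known} lists the closest earlier results. For $n\ge3$ and $d\ge4$, we know of no previous determination of the ideal, even for large $d$.

\begin{table}[ht]
\begin{tabular}{lll}
\hline\hline
Range & Result & Reference\\
\hline\hline
$d=3$ & ideal generated by quintics & \cite{FH}\\
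$n=2$, $d\ge4$ & minors define the scheme & \cite[Theorem~3.2.1]{LO}\\
$n=2$, $d\gg0$ & minors generate the ideal & \cite{AP}\\
$d\ge8$ & minors define the set & \cite{BB}\\
$d\ge8$ & minors define the cactus scheme off $\sigma_3$ & \cite{BK}\\
$d\ge4$ & minors generate the ideal & Theorem~\ref{main}\\
\hline
\end{tabular}
\caption{Equations of $\sigma_4(v_d(\PP^n))$}\label{known}
\end{table}

\begin{remark}
The bounds in (i) are sharp. For $d=n=3$ the flattenings have no $5$-minors. For $d\ge8$ one cannot stop at $a=3$, since the first three flattenings of any binary form have rank at most $4$. We do not settle the corresponding question for $\sigma_5$.
\end{remark}

As in \cite{ENP,CLPS,CP}, we use tautological bundles on the Hilbert scheme and Kawamata--Viehweg vanishing. To reach all degrees, we separate the Schur modules in the ideal by their number of rows. Those with at most three rows come from $\PP^2$, where the Kempf--Lascoux--Weyman method \cite{We} applies. Those with four rows turn out to be commutation relations in the spirit of Strassen \cite{St}. This reduces the problem to finding the generators of one auxiliary module.

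In \S\ref{s:taut} we set up the bundles and the decomposition by rows. The plane is treated in \S\ref{s:plane} and $\PP^3$ in \S\ref{s:space}. Theorem~\ref{main} and Corollary~\ref{gor} are deduced in \S\ref{s:proof}. Two computations, both done by hand, are placed in the appendices.

\section{Tautological bundles and weight space decomposition}\label{s:taut}

Unless stated otherwise, $n\in\{2,3\}$ and $d\ge4$. Put $S=\Sym W$, $I=I(\sigma_4(v_d(\PP^n)))$, $R=S/I$ and $\hat\sigma=\operatorname{Spec}R$.

The Hilbert scheme $H=\Hilb^4(\PP^n)$ is irreducible of dimension $4n$, and it is smooth for $n=2$. For $n=3$ its singular points are locally those of $\CC^3$ times the cone over $G(2,6)$ \cite{Katz}, so it is normal with rational singularities. Outside codimension two, a scheme $Z\in H$ is reduced or has just one double point.

Let $E_e$ be the bundle on $H$ with fibres $H^0(\cO_Z(e))$, and put $N_e=\det E_e$. Then $N_e=N_0\otimes h^e$, where $h$ is the norm of $\cO(1)$. The trace gives a splitting $E_0=\cO\oplus U$. Let $M$ be the kernel of the surjection $W\otimes\cO\to E_d$, and let $Y\subset H\times W^*$ be the total space of $E_d^*$. Over the reduced schemes, we write points of $Y$ as
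\[
Z=\{p_1,\dots,p_4\},\qquad f=c_1p_1^d+\dots+c_4p_4^d .
\]
The projective morphism $Y\to\hat\sigma$ is birational, because a general $Z$ is cut out by the quadrics in the kernel of $\phi_{2,d-2}(f)$. This also holds for $d=n=3$. For a bundle $\cF$ on $H$, consider the graded $S$-module
\[
\Gamma(\cF)=H^0(Y,\cF)=\bigoplus_{m\ge0}H^0(H,S^mE_d\otimes\cF).
\]
Thus $R\subset\Gamma(\cO)$.

Let $\zeta\in\Gamma(N_1^{-1}\otimes N_{d-1}^{-1})_4$ be the determinant of the pairing $E_1\otimes E_{d-1}\to\cO_Y$ given by $f$. Over reduced schemes it is $c_1c_2c_3c_4$ up to a unit. It is not identically zero over any Gorenstein scheme $Z$. Hence its divisor is the reduced closure of $\{c_1c_2c_3c_4=0\}$.

For $n=3$, let $\delta\in H^0(N_1)$ be the determinant of $V\otimes\cO\to E_1$. It defines the reduced irreducible divisor of coplanar schemes. The \emph{four-row part} of a polynomial $\GL(V)$-module is the sum of its submodules $S_\lambda V$ with $\lambda_4>0$.

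\begin{lemma}\label{rows}
\begin{enumerate}
\item[(a)] For $\cF=\cO$ or $U$, we have $\Gamma(\cF\otimes N_1^{-1})=\zeta\,\Gamma(\cF\otimes N_{d-1})$.
\item[(b)] Let $n=3$, and let $\cF$ be a tensor product of bundles $E_e,N_e,U$. Then $\Gamma(\cF)$ is a polynomial $\GL(V)$-module. Its part of weight zero in the last coordinate $x_3$ is the corresponding module $\Gamma_{\PP^2}(\cF)$ for the plane. Its four-row part lies in $\delta\,\Gamma(\cF\otimes N_1^{-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Set $c_4=0$, and move $p_4$ along a line that misses $p_1,p_2,p_3$. On this complete curve in $Y$, the bundle $\cF\otimes N_1^{-1}$ is a sum of copies of $\cO(-1)$. So every section vanishes on $\{\zeta=0\}$.

(b) Consider the schemes that are embedded by the projection $\PP^3\dashrightarrow\PP^2$ forgetting $x_3$. They form the total space of $E_1$ over $\Hilb^4(\PP^2)$. The complement has codimension at least two, because a scheme with at most one double point has finitely many secant lines. Over this open set, $Y$ and $\cF$ are pulled back from the plane. Hence
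\[
\Gamma(\cF)=\bigoplus_{i\ge0}\Gamma_{\PP^2}(\cF\otimes S^iE_1^*),
\]
where $i$ is the weight in $x_3$. This gives the first two assertions. The four-row part has no component with $i=0$, so it vanishes over the schemes in the plane $x_3=0$. Being $\GL(V)$-stable, it vanishes over all coplanar schemes.
\end{proof}

We identify a quintic in $S_5$ with its polarization, a symmetric polynomial of multidegree $(d,\dots,d)$ in $p_1,\dots,p_5\in V^*$. Brackets such as $[12]$ and $[123]$ denote minors of the matrix with the indicated $p_s$ as columns. Let $\fA_a\subset\CC[p_1,\dots,p_5]$ be the ideal generated by the determinants $\det(u_i(p_s))$ with $u_1,\dots,u_5\in S^aV$. The $u_i$ may equally be allowed coefficients in $\CC[p_1,\dots,p_5]$. The minor $\det f(u_iv_j)$ polarizes to a multiple of $\det(u_i(p_s))\det(v_j(p_s))$. Therefore:
\begin{equation}\label{alt}
\parbox{0.82\textwidth}{The symmetrization of an element of $\fA_a$ of multidegree $(d,\dots,d)$ is a linear combination of $5$-minors of $\phi_{a,d-a}$.}
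\end{equation}

\section{Equations of $\sigma_4(v_d(\PP^2))$}\label{s:plane}

\subsection{Two blow-ups of the space of pencils of conics}

Let $V=\langle x,y,z\rangle$, and let $G$ be the Grassmannian of pencils in $S^2V$, with tautological bundle $K$. It is a birational model of $H$ (compare \cite{ABCH}). The Koszul complex defines a vector bundle
\[
M_0=\operatorname{coker}\bigl(\det K\otimes S^{d-4}V\to K\otimes S^{d-2}V\bigr)
\]
with a map $M_0\to W\otimes\cO$. This map is injective on fibres, except along the locus $B=\PP^2\times\check\PP^2$ of pencils with a fixed line.

On $B$, let $\cR\subset V\otimes\cO$ be the bundle of linear forms vanishing at $p\in\PP^2$. We write $z=\cO(0,-1)$ for the bundle spanned by the equation of the line, and put $Q=V/z$. Then $K|_B=z\otimes\cR$. The image of $M_0|_B$ is $\cN=z\cdot I_p(d-1)$, where $I_p(e)$ is the space of forms of degree $e$ vanishing at $p$. The kernel is $z\otimes\det\cR\otimes S^{d-3}Q$.

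We shall twice make an elementary transformation. Suppose that a bundle map $M'\to W\otimes\cO$ has constant rank along a smooth divisor $D'$, with kernel $\mathcal K$ there. Let $M''\subset M'(D')$ be the preimage of $\mathcal K(D')$. The map extends to $M''$, and on $M''/M'=\mathcal K(D')$ it induces the normal derivative of the original map.

Put $T=I_p(3)/zI_p(2)$, a bundle of rank $4$ on $B$. To a deformation $\langle z\ell_1+tq_1,\,z\ell_2+tq_2\rangle$ of a pencil in $B$, attach the cubic $\ell_1q_2-\ell_2q_1\in T$. This map is surjective and kills the directions tangent to $B$. It therefore identifies the normal bundle of $B$ with $T(1,1)$.

Let $G_1$ be the blow-up of $G$ along $B$. Its exceptional divisor $D_1$ parametrizes lines $\xi\subset T$, and $\cO_{D_1}(D_1)=\xi(1,1)$. The transform $M_1\supset M_0$ satisfies
\begin{equation}\label{M1}
M_1/M_0=\xi\otimes S^{d-3}Q,\qquad 0\to\cN\to M_1|_{D_1}\to\xi\otimes S^{d-3}Q\to0 .
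\end{equation}
The normal derivative is multiplication by the cubic $\xi$.

Hence $M_1\to W\otimes\cO$ drops rank only on the locus $\Lambda\subset D_1$ where $z$ divides the cubic. This locus maps isomorphically onto the flag variety $\{z(p)=0\}\subset B$, and $\xi|_\Lambda=\cO(2,-1)$. The image of $M_1|_\Lambda$ is $zS^{d-1}V$. To compute the normal derivative, take
\[
\ell_1=z+sx,\qquad \ell_2=y,\qquad q_1=q(x,y),\qquad q_2=x^2,
\]
with the five parameters $(s,t,q)$ near zero. Then
\[
y(\ell_1q_2-\ell_2q_1)-x^2(z\ell_2+tq_2)=sx^3y-y^2q-tx^4 .
\]
The multiples of the left side by binary forms of degree $d-4$ give the kernel at $\Lambda$. The right side is an arbitrary binary quartic.

So the exceptional divisor $D_2$ of the blow-up $G_2$ of $G_1$ along $\Lambda$ parametrizes lines $\eta\subset S^4Q$ over $\Lambda$. The transform $M_2\supset M_1$ satisfies
\begin{equation}\label{M2}
M_2/M_1=\eta\otimes S^{d-4}Q,\qquad 0\to zS^{d-1}V\to M_2|_{D_2}\to\eta\otimes S^{d-4}Q\to0 .
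\end{equation}
Now $M_2$ is a subbundle of $W\otimes\cO$. Since $M$ embeds $H$ in a Grassmannian for $d\ge4$, we obtain a birational morphism $G_2\to H$ under which $M$ pulls back to $M_2$. It sends a point of $D_2$ to the scheme $\{z=\eta=0\}$, forgetting $p$. In particular it contracts $D_2$.

We suppress pull-backs from the notation. On $G_1$, define $\fa=\ker(V^*\otimes\cO\to z^{-1}|_{D_1})$.

\begin{lemma}\label{a}
On $G_2$ we have $\fa\cong(U\otimes N_1^{-1})(D_2)$.
\end{lemma}

\begin{proof}
The formula $\mu(a)(v)=x\wedge y\wedge z\wedge av\in N_1$ defines a generically injective map $\mu:U\otimes N_1^{-1}\to V^*\otimes\cO$. Extend the equation $z$ of the line locally from $D_1$ to $G_1$. On the strict transform of $D_1$ we have $z\cO_Z=\CC z$, so $\mu(a)(z)$ vanishes there. On $D_2$ the image of $z$ in $E_1$ is zero, so $\mu$ vanishes there and $\mu(a)(z)$ vanishes doubly. Thus $\mu$ maps $(U\otimes N_1^{-1})(D_2)$ into $\fa$.

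Put $g=\det K^*$. By \eqref{M1} and \eqref{M2},
\[
N_e=(2e-3)g-(e-2)D_1-(e-3)D_2
\]
for $e\ge4$, and hence for all $e$ by linearity. The source of our map has determinant $N_0-3N_1+3D_2=-D_1=\det\fa$. So the map is an isomorphism.
\end{proof}

\subsection{Degrees of the generators}

Write $\tp\cF$ for the largest $i$ with $H^i(\cF)\ne0$, and put $\tp\cF=-\infty$ if there is none. The next lemma is proved in Appendix~\ref{A}.

\begin{lemma}\label{bott}
The following hold on $G_2$.
\begin{enumerate}
\item[(a)] $\tp M^{\otimes j}=-\infty$ for $1\le j\le4$, and $\tp M^{\otimes j}\le\max(4,j-2)$ for $j\ge5$.
\item[(b)] $\tp(M^{\otimes j}\otimes\fa)\le j$ for $j\ge0$, with strict inequality for $j\ge5$.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{plane}
Let $n=2$. Then $\Gamma(\cO)=R$, and $H^i(Y,\cO)=0$ for $i>0$. The ideal $I$ is generated by $I_5\cong H^4(\wedge^5M)$. The $S$-module $\Gamma(U\otimes N_{d-1})$ is generated in degree $0$.
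\end{proposition}

\begin{proof}
For a bundle $\cF$ on $G_2$, \cite[Theorem~5.1.2]{We} gives a minimal complex with terms
\[
F_i=\bigoplus_jH^{j-i}(G_2,\wedge^jM\otimes\cF)\otimes S(-j).
\]
Its homology in degree $-i$ is $H^i(Y\times_HG_2,\cF)$.

For $\cF=\cO$, Lemma~\ref{bott}(a) gives $F_i=0$ for $i<0$, $F_0=S$ and $F_1=H^4(\wedge^5M)\otimes S(-5)$. Since $H$ is smooth, this proves the assertions on $R$ and $I$.

For $\cF=\fa$, Lemma~\ref{bott}(b) shows that $F_i=0$ for $i<0$ and that $F_0$ is generated in degrees at most $4$. Since $D_2$ is exceptional, Lemmas~\ref{a} and \ref{rows}(a) identify the zeroth homology with $\zeta\,\Gamma(U\otimes N_{d-1})$. As $\zeta$ has degree $4$, the last assertion follows.
\end{proof}

\subsection{The quintic equations}

\begin{proposition}\label{planeq}
For $n=2$, the space $I_5$ is spanned by $5$-minors of the $\phi_{a,d-a}$ with $a=2,3,4$.
\end{proposition}

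\begin{proof}
A highest weight vector in $I_5$ with $\lambda_3\le1$ involves only the coordinates in $S^d\langle x,y\rangle\oplus zS^{d-1}\langle x,y\rangle$. So it vanishes on the fourth secant variety of the rational normal scroll of type $(d,d-1)$. By \cite{CJ}, the ideal of that variety is generated by the $5$-minors of a matrix with five rows and two Hankel blocks. This matrix is a submatrix of $\phi_{4,d-4}$.

It remains to treat the modules with $\lambda_3\ge2$. The space $H^4(\wedge^5M_0)$ is a quotient of
\[
H^4(G,\wedge^5(K\otimes S^{d-2}V))=\wedge^5S^2V\otimes\wedge^5S^{d-2}V,
\]
because $\tp K^{\otimes r}\le4$ for $r\le10$. By comparison with the same construction for generic matrices \cite[\S6.1]{We}, its image in $I_5$ is the span $J$ of the $5$-minors of $\phi_{2,d-2}$. So $I_5/J$ embeds in $H^4(\wedge^5M_2/\wedge^5M_0)$.

The sheaf $\wedge^5M_1/\wedge^5M_0$ is filtered by the sheaves
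\[
\wedge^a(\xi\otimes S^{d-3}Q)\otimes\wedge^{5-a}\cN\otimes\cO(-iD_1),\qquad 0\le i<a\le5.
\]
Only those with $a-i\ge4$ have cohomology on the fibres of $D_1\to B$. We have the resolutions
\begin{equation}\label{res}
\begin{gathered}
0\to\det\cR\otimes Q\to\cR\otimes S^2Q\to T\to0,\\
0\to z\otimes\det\cR\otimes S^{d-3}V\to z\otimes\cR\otimes S^{d-2}V\to\cN\to0 .
\end{gathered}
\end{equation}
In particular $\det T=\det\cR\otimes(\det Q)^5$. On $\PP^2$, the bundle $(\det\cR)^2$ has no cohomology, and $\cR\otimes\det\cR$ has only $H^1=\det V$. Hence $(a,i)=(5,1)$ contributes nothing. The pair $(5,0)$ contributes
\[
\det V\otimes H^0\bigl((\det Q)^5\otimes S^2Q\otimes\wedge^5S^{d-3}Q\bigr),
\]
in which $\lambda_3=1$. Likewise $\wedge^5M_2/\wedge^5M_1$ contributes only $H^0(\det S^4Q\otimes\wedge^5S^{d-4}Q)$, in which $\lambda_3=0$. The pair $(4,0)$ contributes $\mathbb V\otimes S^{d-2}V$, where
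\[
\mathbb V=\bigoplus_\nu S_{\nu+(6,6,2)}V\qquad\text{if}\qquad\wedge^4S^{d-3}\CC^2=\bigoplus_\nu S_\nu\CC^2 .
\]
It therefore suffices to find a copy of $\mathbb V\otimes S^{d-2}V$ in the span of the minors of $\phi_{3,d-3}$ that meets $J$ trivially. We may assume $d\ge6$, since $\mathbb V=0$ otherwise.

Put $\Xi=[125][345][13][14][23][24]$, with the $2$-minors taken in $x,y$. Let $g(p_1,\dots,p_4)$ run over the highest weight vectors of $\wedge^4S^{d-3}\langle x,y\rangle$. The products $\Xi g$ generate a copy of $\mathbb V$. As a function of $p_5$, $\Xi$ is a conic through $p_1,\dots,p_4$. Bordering the determinant $g$ by a multiple of this conic shows that $\Xi g\,q(p_5)\in\fA_{d-3}$ for $q\in S^{d-2}V$. By \eqref{alt}, symmetrization maps $\mathbb V\otimes S^{d-2}V$ into the span of the minors of $\phi_{3,d-3}$.

Restrict to the locus where $p_1,\dots,p_4$ lie on a line $\{\ell=0\}$. This kills $J$, since four collinear points impose only three conditions on conics. It also kills every permutation of $\Xi$ that moves $p_5$. On this locus $\Xi$ is a multiple of $\ell(p_5)^2$ times the Vandermonde determinant of $p_1,\dots,p_4$, and the multiple is nonzero for $\ell=z$. So the restriction of $\mathbb V$ is injective. Each restricted element is $\ell(p_5)^2$ times a symmetric function of $p_1,\dots,p_4$. Hence symmetrization followed by restriction is injective on $\mathbb V\otimes S^{d-2}V$.
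\end{proof}

\section{Equations and singularities of $\sigma_4(v_d(\PP^3))$}\label{s:space}

\subsection{Three vanishing statements}

Let $n=3$. The pairs $(p_s,c_s)$ are points of the total space of $\cO(-d)$ over $\PP^3$. Let $X$ be the product of four copies of this total space. It carries a nowhere vanishing top form $\Omega=dp\,dc$ with values in $\cO(4-d,\dots,4-d)$.

The normalization of $Y$ in the function field of $X$ has prime divisors $\Delta_{st}$, along which $p_s$ and $p_t$ form a double point. At a general point of $\Delta_{st}$, a coordinate $u$ of $p_s-p_t$ is a local equation. The functions $c_s+c_t$ and $u(c_s-c_t)$ are among the fibre coordinates of $Y$. So $c_s$ and $c_t$ have simple poles along $\Delta_{st}$, while $\Omega$ has a simple zero.

For $C\subset\{1,2,3,4\}$, let $\|C\|$ be the norm of $\bigwedge_{s\in C}p_s$. A \emph{weight} is an expression
\[
\omega=\prod_s|c_s|^{\tau_s}\prod_C\|C\|^{\beta_C}
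\]
with nonnegative rational exponents. Fix integers $e_1,\dots,e_4$. Let $\cL$ be the sheaf on $Y$ of rational sections $\psi$ of $\cO_X(e_1,\dots,e_4)$ such that $|\psi\Omega|^2/\omega^2$ is integrable locally over $Y$. Such a $\psi$ is regular over the reduced schemes, and
\begin{equation}\label{ord}
\operatorname{ord}_{\Delta_{st}}\psi>\nu_{st}-2,\qquad\text{where }\ \nu_{st}=\sum_{C\supset\{s,t\}}\beta_C-\tau_s-\tau_t .
\end{equation}
The following is a form of Nadel's vanishing theorem.

\begin{lemma}\label{nadel}
If $\sum_{C\ni s}\beta_C\le e_s+4-d(1-\tau_s)$ for each $s$, then $H^i(Y,\cL)=0$ for $i>0$.
\end{lemma}

\begin{proof}
Choose a smooth model $\tilde Y$ of $X$, projective over $Y$ and mapping to $(\PP^3)^4$. We may assume that the coordinates of $\bigwedge_{s\in C}p_s$ generate invertible ideals $\cO(-F_C)$, and that
\[
\Theta=\sum\tau_s\operatorname{div}(c_s)+\sum\beta_CF_C
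\]
has simple normal crossing support. Let $L$ be the pull-back of the line bundle of degrees $e_s+4-d$. Then $\cL$ is the direct image of $K_{\tilde Y}+\lceil L-\Theta\rceil$.

The divisor $\operatorname{div}(c_s)$ has degree $-d$ in $p_s$. So the hypothesis makes $L-\Theta$ a nonnegative combination of base point free divisors. The morphisms from $\tilde Y$ to $Y$ and to $\hat\sigma$ are projective and generically finite. Relative Kawamata--Viehweg vanishing \cite[Theorem~1-2-3]{KMM} therefore kills the higher direct images of $K_{\tilde Y}+\lceil L-\Theta\rceil$ under both. Since $\hat\sigma$ is affine, the lemma follows.
\end{proof}

\begin{proposition}\label{van}
Let $n=3$ and $i>0$.
\begin{enumerate}
\item[(a)] $H^i(Y,\cO)=0$. This also holds for $d=3$.
\item[(b)] $H^i(Y,U\otimes h^{d-2}\otimes E_e)=0$ for $e\ge-2$.
\item[(c)] $H^i(Y,N_{d-1}\otimes E_e)=0$ for $e\ge-1$, and also for $e=-2$ if $i\ge2$.
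\end{enumerate}
\end{proposition}

\begin{proof}
Let $\cG$ be the bundle in question, with $e\ge-2$. Since $Y$ is normal, its sections can be recognized in codimension one. They are the $\psi$ without poles on the ordered cover that have the following properties.
\begin{enumerate}
\item[(a)] The degrees are $(0,0,0,0)$, and $\psi$ is symmetric.
\item[(b)] The degrees are $(d-2,d-2+e,d-2,d-2)$, and $\psi$ is symmetric in $3,4$ and vanishes on $\Delta_{12}$. Here we identify $U\otimes E_e$ with $\ker(E_0\otimes E_e\to E_e)$, the twisted ideal of the diagonal of $Z\times Z$.
\item[(c)] The degrees are $(d-1+e,d-1,d-1,d-1)$, and $\psi$ is alternating in $2,3,4$ and vanishes on every $\Delta_{st}$.
\end{enumerate}
For a small rational $\eps>0$, take the weights
\begin{align*}
\omega_a&=\bigl(|c_1c_2c_3c_4|\,\|1234\|\,\|123\|\,\|124\|\,\|34\|\bigr)^{1-\eps},\\
\omega_b&=|c_1|^{1-3\eps}|c_2|^{1-\eps}\,\|1234\|^{2\eps}\bigl(\|123\|\,\|124\|\bigr)^{2-3\eps},\\
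\omega_c&=|c_1|^{1-\eps}\bigl(\|123\|\,\|124\|\,\|134\|\bigr)^{(4+\eps)/3}\bigl(\|12\|\,\|13\|\,\|14\|\bigr)^{(1-5\eps)/3}.
\end{align*}
The sums $\sum_{C\ni s}\beta_C$ all equal $3-3\eps$ in case (a). They are $(4-4\eps,4-4\eps,2-\eps,2-\eps)$ in case (b), and $(5-4\eps,3-\eps,3-\eps,3-\eps)$ in case (c). So Lemma~\ref{nadel} applies in each case.

In case (a), all $\nu_{st}\ge0$. In case (b), $\nu_{12}=2$, $\nu_{34}\ge0$, and the others are at least $1$. In case (c), $\nu_{1t}=2$ and the others are at least $1$. A section symmetric in $s,t$ has even order along $\Delta_{st}$, and an alternating one has odd order. By \eqref{ord}, averaging with the symmetry listed above therefore defines an $\cO_Y$-linear map $\cL\to\cG$.

Appendix~\ref{B} shows that $\cG\subset\cL$ in cases (a) and (b). So $\cG$ is a direct summand of $\cL$, which proves (a) and (b).

In case (c), Appendix~\ref{B} shows that $\mathcal I\cG\subset\cL$, where $\mathcal I$ is the ideal of the locus $H_{\rm col}$ of collinear schemes. The inclusion $\mathcal I\cG\to\cG$ then factors through $\cL$. Hence $H^i(Y,\cG)$ injects into $H^i(Y|_{H_{\rm col}},\cG)$.

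The locus $H_{\rm col}$ is a bundle over the Grassmannian of lines, with fibre $\Hilb^4(\PP^1)=\PP^4$. Over a fibre, $Y$ has a Koszul resolution whose $j$-th term is a sum of copies of $\cO_{\PP^4}(-j)$. So $\cO_{\PP^4}(t)$ has no higher cohomology on this part of $Y$ when $t\ge-1$. On the fibre, $N_{d-1}=\cO(d-4)$. For $e\ge-1$, the bundle $E_e$ is either an extension of copies of $\cO(-1)$ by a trivial bundle, or a quotient of a trivial bundle by copies of $\cO(-1)$. Thus $\cG$ has no higher direct images on the Grassmannian.

Its sections over a fibre form a polynomial $\GL_2$-module, as one sees by restricting to $\Hilb^4(\mathbb A^1)$. By Bott's theorem, the direct image has no higher cohomology either. This proves (c) for $e\ge-1$. For $e=-2$, use the Koszul sequence
\[
0\to E_{-2}\to\mathcal V^*\otimes E_{-1}\to\det\mathcal V^*\otimes E_0\to0
\]
on $H_{\rm col}$, where $\mathcal V$ is the rank two bundle of linear forms on the line. After twisting by $N_{d-1}$, the last two terms push forward to sums of $S_\lambda\mathcal V$ with $\lambda_2\ge-1$. These again have no higher cohomology.
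\end{proof}

\subsection{Degrees of the generators}

The linear resolution of the $(d-1)$-st power of the maximal ideal of $\Sym V$ gives an exact sequence of bundles on $\PP^3$,
\begin{equation}\label{lin}
0\to\cO(-2)^{\oplus b_3}\to\cO(-1)^{\oplus b_2}\to S_{d-1,1}V\otimes\cO\to S^{d-1}V\otimes\cO(1)\to\cO(d)\to0 .
\end{equation}
It stays exact when each $\cO(e)$ is replaced by $E_e$. Let $\cF=N_{d-1}$ or $U\otimes h^{d-2}$. By Proposition~\ref{van}, the sequence
\begin{equation}\label{pres}
S_{d-1,1}V\otimes\Gamma(\cF\otimes E_0)\to S^{d-1}V\otimes\Gamma(\cF\otimes E_1)\to\Gamma(\cF\otimes E_d)\to0
\end{equation}
is exact.

Let $\adj:E_1\to V\otimes N_1$ be the adjugate of $V\otimes\cO\to E_1$. The composite of these two maps is multiplication by $\delta$. Since $S^mE_d$ is a direct summand of $S^{m-1}E_d\otimes E_d$, the surjectivity in \eqref{pres} gives
\begin{equation}\label{div}
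\delta\,\Gamma(\cF)_m\subset W\cdot\Gamma(\cF\otimes N_1)_{m-1}\qquad(m\ge1).
\end{equation}

\begin{proposition}\label{space}
Let $n=3$. Then $\Gamma(\cO)=R$, and $I$ is generated by quintics.
\end{proposition}

\begin{proof}
A Schur module with at most three rows is generated by its vectors of weight zero in $x_3$. By Lemma~\ref{rows}(b) and Proposition~\ref{plane}, we therefore need only consider four-row parts in each of the following steps.

\emph{Step 1: $\Gamma(\cO)=R$.} By Lemma~\ref{rows}, the four-row part of $\Gamma(\cO)_m$ lies in $\zeta\delta\,\Gamma(N_{d-1})_{m-4}$. For $m=4$ we have $H^0(N_{d-1})=\wedge^4S^{d-1}V$, and we obtain the $4$-minors of $\phi_{1,d-1}$. For $m>4$ it lies in $W\cdot\Gamma(\cO)_{m-1}$ by \eqref{div}. Induction on $m$ finishes this step.

\emph{Step 2: $\Gamma(U\otimes N_{d-1})$ is generated in degree $0$.} Its four-row part lies in $\delta\,\Gamma(U\otimes h^{d-2})$, so this follows from \eqref{div}.

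\emph{Step 3: the ideal.} Let $F$ belong to the four-row part of $I_m$, and let $\partial F\in W\otimes R_{m-1}$ be its differential. Since $F$ vanishes on the fibres of $Y\to H$, the image of $\partial F$ in $\Gamma(E_d)$ is zero. If $f$ is a sum of three powers, then $F(f+cp^d)=0$ for all $c$ and $p$, so $\partial F(f)=0$. Hence $\partial F$ lies in the four-row part of $W\otimes P$, where $P=\zeta\,\Gamma(N_1\otimes N_{d-1})$.

For any polynomial module $P$, the four-row part of $\Sym V\otimes P$ is generated over $\Sym V$ in degrees at most $1$. To see this, we may take $P=\Sym(V\otimes\CC^4)$, which contains every Schur module as a direct summand. The four-row part is then the ideal of maximal minors of a generic $4\times5$ matrix, and these have degree at most $1$ in the first column.

So $\partial F$ comes from $S^{d-1}V$ tensored with the four-row part of $V\otimes P$. Apply Lemma~\ref{rows}(b) to $E_1\otimes N_1\otimes N_{d-1}$. It gives $\partial F=\Phi(\psi)$ for some $\psi$, where
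\[
\Phi:S^{d-1}V\otimes\Gamma(N_{d-1}\otimes E_1)\to W\otimes R,\qquad u\otimes b\mapsto\zeta\,u\cdot\adj(b).
\]
The composite of $\Phi$ with $W\otimes R\to\Gamma(E_d)$ is $\zeta\delta$ times the second map of \eqref{pres}. Hence $\psi$ comes from $S_{d-1,1}V\otimes\Gamma(N_{d-1}\otimes E_0)$. The summand $\cO\subset E_0$ contributes nothing to $\Phi(\psi)$, because multiplication $S_{d-1,1}V\to S^dV$ is zero.

By Step 2 we can now write $\partial F=\sum g_i\chi_i$, with $g_i\in S_{m-5}$ and with $\chi_i\in W\otimes S_4$ mapping to zero in $\Gamma(E_d)$. Multiplication turns each $\chi_i$ into a quintic $F_i\in I_5$. Euler's formula gives
\[
mF-\sum g_iF_i\in W\cdot I_{m-1}.
\]
Induction on $m$ completes the proof.
\end{proof}

\subsection{The quintic equations}

\begin{proposition}\label{spaceq}
For $n=3$, the four-row part of $I_5$ lies in the span of the $5$-minors of $\phi_{2,d-2}$.
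\end{proposition}

\begin{proof}
Let $I_{st}$ and $I_{stu}$ be the ideals generated by all brackets $[st]$ and $[stu]$. Up to a scalar, the polarization of $F\in I_5$ is the coefficient of $c_1c_2c_3c_4$ in $\partial F(f)(p_5)$. If $F$ is in the four-row part, Step 3 expresses it as a sum of terms
\[
a_s(p_1,\dots,p_4)\cdot[1\cdots\hat s\cdots5]\cdot[s5]\cdot q(p_5),\qquad 1\le s\le4.
\]
Here $a_s$ is a component of a section of $N_{d-1}\otimes E_0$, so it is a polynomial vanishing on all diagonals. Thus $F$ is the symmetrization of $[2345]\Psi$, for some $\Psi$ that vanishes whenever $p_1$ coincides with another $p_t$.

Let $\mathcal M=\ker(S^{d-1}V\otimes\cO\to\cO(d-1))$ on $\PP^3$. Then $\Psi$ is a section of $\mathcal M(1)^{\otimes4}\otimes\cO(d-4)$. Each factor is $0$-regular by \eqref{lin}, so multiplication of their sections is surjective. Therefore $\Psi\in I_{12}I_{13}I_{14}I_{15}$.

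Below, $\ell$ and $\ell'$ denote linear forms of the shape $\alpha(p_1,\cdot)$ with $\alpha\in\wedge^2V$. Let $\Sigma_{st}$ be the ideal generated by all $\ell(p_s)\ell(p_t)$. Then
\begin{equation}\label{sig}
I_{12}I_{13}\subset\Sigma_{23}+I_{123},\qquad I_{123}(I_{12}+I_{13})\subset\Sigma_{23},
\end{equation}
and likewise for $4,5$. Indeed, $\ell(p_2)\ell'(p_3)+\ell'(p_2)\ell(p_3)$ lies in $\Sigma_{23}$. The corresponding difference vanishes on dependent triples, so it lies in $I_{123}$. For the second inclusion, substitute $\ell'=[12\,\cdot\,]$ or $[1\cdot3]$ in the sum.

Suppose that a multihomogeneous polynomial has positive degree in $p_1$ and in each $p_t$ with $t\in C$. Modulo $\sum_{t\in C}I_{1t}$, we may exchange linear factors between $p_1$ and the $p_t$, and so symmetrize them. The polynomial then becomes a sum of multiples of products $v(p_1)\prod_{t\in C}v(p_t)$ with $v\in V$.

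Apply this first to the cofactors of $[2345]I_{123}I_{145}$. Then apply it to the cofactors of $[2345]I_{123}\Sigma_{45}$ and $[2345]\Sigma_{23}I_{145}$, whose degrees are at least $d-3\ge1$. By \eqref{sig}, up to relabelling we are left with elements of $[2345]\Sigma_{23}\Sigma_{45}$ and with multiples of
\begin{gather}
[2345]\,v(p_2)v(p_3)v(p_4)v(p_5)\cdot[123][145],\label{t1}\\
[123]\,v(p_1)v(p_2)v(p_3)\cdot[2345]\,\ell(p_4)\ell(p_5).\label{t2}
\end{gather}

The generators of $[2345]\Sigma_{23}\Sigma_{45}$ are alternating in $4,5$. Without changing the symmetrization, we may take their cofactors alternating in $4,5$ too. Such a cofactor has bidegree $(d-2,d-2)$ in $p_4,p_5$, and it lies in the ideal generated by $\wedge^2S^2V$. To check this, use the highest weight vectors $[45]^i(x_0(p_4)x_0(p_5))^{d-2-i}$ with $i$ odd, and the fact that $[45]^2$ lies in the ideal of the products $v(p_4)v(p_5)$. This leaves multiples of
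\begin{equation}\label{t3}
g(p_4,p_5)\cdot\ell(p_4)\ell(p_5)\cdot[2345]\,\ell'(p_2)\ell'(p_3),\qquad g=g_1\wedge g_2\in\wedge^2S^2V.
\end{equation}

Each of \eqref{t1}--\eqref{t3} is, up to sign, a block triangular determinant of five quadrics evaluated at $p_1,\dots,p_5$. Write $[\,\cdot\,\cdot\,st]=a_{st}\wedge b_{st}$, where $a_{st},b_{st}$ are linear forms vanishing at $p_s,p_t$. The quadrics are:
\begin{align*}
\eqref{t1}:&\quad vx_0,\ vx_1,\ vx_2,\ vx_3,\ [\,\cdot\,23][\,\cdot\,45];\\
\eqref{t2}:&\quad v\text{ times the three coordinates used in }[123],\ \ell a_{23},\ \ell b_{23};\\
\eqref{t3}:&\quad g_1,\ g_2,\ \alpha(\cdot,p_4)\alpha(\cdot,p_5),\ \ell'a_{45},\ \ell'b_{45},\qquad\text{where }\ell=\alpha(p_1,\cdot).
\end{align*}
In each case their exterior product has polynomial coefficients. So all three expressions lie in $\fA_2$, and \eqref{alt} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{main} and Corollary~\ref{gor}}\label{s:proof}

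\begin{proof}[Proof of Theorem~\ref{main}]
(i) For $n\le3$, combine Propositions~\ref{plane}, \ref{planeq}, \ref{space} and \ref{spaceq}. For $n>3$, symmetric inheritance \cite[Proposition~2.3.1]{LO} says that the ideal is generated by the modules induced from $n=3$ together with the $5$-minors of $\phi_{1,d-1}$.

(ii) For $(d,n)=(3,2)$ the cone is a vector space. In the other cases with $n\le3$ we have
\begin{equation}\label{rat}
H^0(Y,\cO)=R,\qquad H^i(Y,\cO)=0\quad(i>0).
\end{equation}
For $d\ge4$ this follows from Propositions~\ref{plane}, \ref{van}(a) and \ref{space}. For $d=n=3$ the vanishing is Proposition~\ref{van}(a). In that case $R$ is Cohen--Macaulay with singular locus $\sigma_3$ \cite[Theorem~1 and Remark~5]{FH}. So $R$ is normal, which gives the first equality.

For $n>3$, let $Y$ be the family of the varieties above over the Grassmannian of $3$-planes in $\PP^n$. By \eqref{rat} for $\PP^3$, the sheaf $\cO_Y$ has no higher direct images on the Grassmannian. Its direct image is a direct summand of $\Sym(S^d\mathcal V)$, where $\mathcal V$ is the rank four quotient of $V$. Bott's theorem now gives \eqref{rat} for this $Y$ as well.

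In all cases $Y$ has rational singularities and $Y\to\hat\sigma$ is projective and birational. So \eqref{rat} shows that $\hat\sigma$ is normal with rational singularities.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{gor}]
The sums of four powers of independent vectors form an open orbit in $\hat\sigma$. Its complement is the image of three prime divisors of $Y$.
\begin{itemize}
\item The divisor $\{\zeta=0\}$ is contracted to the cone over $\sigma_3$.
\item The divisor of non-reduced schemes is not contracted, since at its general point $Z$ is recovered from the kernel of $\phi_{2,d-2}(f)$.
\item The coplanar divisor has image of dimension $3(n-2)+\min\{12,\binom{d+2}2\}$. This image is a divisor exactly when $n=3$ and $d\ge4$.
\end{itemize}
By Theorem~\ref{main}(ii), $R$ is Gorenstein if and only if some rational top form on $\hat\sigma$ has no zero or pole along any divisor.

Define $X$ and $\Omega$ for $\PP^n$ as before. Now $\Omega$ has degree $n+1-d$ in each $p_s$, and order $n-2$ along $\Delta_{st}$. Up to a scalar, the required form pulls back to $[1234]^u\prod c_s^{v_s}\,\Omega$ with integer exponents, where $u=0$ if $n>3$. Comparing degrees shows that all $v_s$ equal one integer $v$, and
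\[
u-dv+n+1-d=0.
\]
The pull-back must vanish simply along the ramification divisor $\Delta_{st}$, so
\[
u-2v+n-2=1.
\]
These equations give $(d-2)(v+1)=2$. Hence either $d=3$ and $u=5-n$, or $d=4$ and $u=3-n$. Since $u=0$ for $n>3$, only the three listed pairs remain.

Conversely, in these three cases $n$ is odd and $u$ is even, so the form is symmetric and descends to $\hat\sigma$. For $(d,n)=(4,3)$ we have $u=0$, so it has no zero or pole along the coplanar divisor either.
\end{proof}

\appendix

\section{Computing cohomology on $G_2$}\label{A}

We prove Lemma~\ref{bott}. The symbol $\cQ$ stands for any sum of polynomial Schur functors of $Q$. We use the following cases of Bott's theorem.
\begin{itemize}
\item On $G$, the bundle $K^{\otimes r}$ has no cohomology for $1\le r\le4$, and $\tp K^{\otimes r}\le4$ for $r\le11$.
\item On $\PP^2$, the bundles $\cR$, $\det\cR$ and $(\det\cR)^2$ have no cohomology, and $\tp\cR^{\otimes r}\le1$ for $r\le5$.
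\item On $\check\PP^2$, we have $\tp\cQ(t)\le0$ for $t\ge-1$, and $\tp\cQ(-2)\le1$.
\end{itemize}
If $\cF_\bullet$ is a left resolution of $\cF$, then $\tp\cF\le\max_s(\tp\cF_s-s)$.

Let $\cT_r$ denote any tensor product of some $\cQ$ with $r$ factors chosen from $M_0|_B$, $\cN$ and $T$. By \eqref{res} and the definition of $M_0$, it has a left resolution whose $s$-th term is a sum of bundles
\[
\cR^{\otimes(r-s)}\otimes\cQ(-s,-r-s),\qquad0\le s\le r.
\]
Since $\cO(-1,0)$ is a summand of $\cR^{\otimes2}$, we obtain these upper bounds for $\tp$ on $B$:
\[
\begin{array}{c|ccccccc}
r&0&1&2&3&4&5&\ge6\\\hline
\cT_r(-1,4),\ \cT_r(-1,5)&-\infty&1&1&2&3&4&4\\
\cT_r(0,1)&0&-\infty&1&2&3&3&4\\
\cT_r(-1,0)&-\infty&1&3&4&4&4&4\\
\cT_r(-2,5)&-\infty&2&2&4&4&4&4
\end{array}
\]
Changing one factor at a time, we filter $M^{\otimes j}$ by sheaves of three types:
\[
M_0^{\otimes j},\qquad M_0^{\otimes a}\otimes(M_1/M_0)\otimes M_1^{\otimes b},\qquad M_1^{\otimes a}\otimes(M_2/M_1)\otimes M_2^{\otimes b},
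\]
with $a+b=j-1$. We check both parts of the lemma for each type. The first two can be computed on $G_1$.

\medskip\noindent\emph{Type 1.} The $s$-th term of the resolution of $M_0^{\otimes j}$ is a sum of copies of $(\det K)^s\otimes K^{\otimes(j-s)}$. For $1\le j\le4$ it involves only $S_\lambda K$ with $1\le\lambda_1\le4$, and these have no cohomology. In general it contributes at most $4$, unless $j+s\ge12$. In that case it contributes at most $8-s\le j-4$. This gives (a).

By the definition of $\fa$,
\[
\tp(M_0^{\otimes j}\otimes\fa)\le\max\bigl(\tp M_0^{\otimes j},\,1+\tp\cT_j(0,1)\bigr).
\]
This gives (b) for $j\ge1$. For $j=0$, use that $V^*\to H^0(z^{-1})$ is bijective.

\medskip\noindent\emph{Type 2.} By \eqref{M1}, the sheaf is filtered by bundles $\xi^t\otimes\cT_{j-t}$ on $D_1$ with $1\le t\le j$. The only direct image of $\xi^t$ on $B$ is the third one. It equals $\det T\otimes S^{t-4}T$ and occurs for $t\ge4$. Since $\det T=\cO(-1,5)$, we get the bound $3+\tp\cT_{j-4}(-1,5)$. This gives (a).

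The bundle $\fa|_{D_1}$ is an extension of $Q(0,-1)$ by $\xi^{-1}(-1,0)$. The quotient leads to the bound $3+\tp\cT_{j-4}(-1,4)$. The subbundle leads to $\tp\cT_{j-1}(-1,0)$ for $t=1$, and to $3+\tp\cT_{j-5}(-2,5)$ for $t\ge5$. The table gives (b).

\medskip\noindent\emph{Type 3.} Filter by \eqref{M2} and push forward along the $\PP^4$-bundle $D_2\to\Lambda$. Only powers $\eta^t$ with $t\ge5$ contribute, so $j\ge5$, and they contribute in degree $4$. We obtain $\cQ(0,10)$ tensored with $r\le j-5$ factors, each equal to $zS^{d-1}V$ or $M_1|_\Lambda$.

On $\Lambda$, the bundle $\cR$ is an extension of $\cO(-1,1)$ by $\cO(0,-1)$. By \eqref{M1} and \eqref{res}, it therefore suffices to bound $\tp\cQ(u,10-2r)$ for $u\ge-r$. Under $\Lambda\to\check\PP^2$, the bundle $\cO(u,0)$ has direct image $S^uQ$ if $u\ge0$, and first direct image $S^{-u-2}Q(u+1)$ if $u\le-2$. So $\tp$ on $\Lambda$ is at most $0$ for $j\le6$, at most $1$ for $j\le8$, and always at most $3$. Adding $4$ gives (a).

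For (b) we need $\tp\le j-5$ on $\Lambda$ after tensoring with $\fa$. This is automatic for $j\ge8$. The bundle $\fa|_\Lambda$ is an extension of $Q(0,-1)$ by $\cO(-3,1)$, so the same computation gives $\tp\le1$ for $j=6,7$.

Let $j=5$. The bundle $\fa$ has degree $-3$ on a fibre of $\Lambda\to\check\PP^2$. This fibre lifts to a curve in $D_2$ that is contracted by $G_2\to H$. By Lemma~\ref{a}, the restriction of $\fa$ to it is $\cO(-1)^{\oplus3}$. Since $r=0$, all cohomology vanishes. \qed

\section{Convergence of the integrals}\label{B}

We prove the inclusions used in Proposition~\ref{van}. We may assume that $f$ is bounded and that the $p_s$ lie in a bounded part of an affine chart $\CC^3$. Put $r_{st}=|p_s-p_t|$.

Order the points in any way, and let $\rho_s$ be the distance from $p_s^d$ to the span of the earlier $p_t^d$. Then
\[
\prod_{t\text{ earlier}}r_{st}\lesssim\rho_s\lesssim\min_{t\text{ earlier}}r_{st}.
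\]
The lower bound follows by evaluating a product of at most three linear forms. For the first point, $\rho_s\asymp1$.

When the later coefficients are fixed, $c_s$ ranges in a disc of radius $O(1/\rho_s)$. For $0\le\tau<1$, the integral of $|c|^{-2\tau}$ over any disc of radius $a$ is $O(a^{2-2\tau})$. Therefore
\begin{equation}\label{cint}
\int\prod_s|c_s|^{-2\tau_s}\,|dc|^2\lesssim\prod_s\rho_s^{-2(1-\tau_s)} .
\end{equation}

\medskip\noindent\emph{Cases (a) and (b).} A local section of $\cG$ satisfies $|\psi|\lesssim1$ in case (a), and $|\psi|\lesssim r_{12}$ in case (b). For fixed $p_1,p_2$, choose unitary affine coordinates $p_t=(x_t,y_t)\in\CC\times\CC^2$ with $y_1=y_2=0$. Put $\theta=|y_3\wedge y_4|/(|y_3||y_4|)$. Then
\[
\|12t\|\asymp r_{12}|y_t|,\qquad\|1234\|\asymp r_{12}|y_3||y_4|\,\theta .
\]
Apply \eqref{cint} in the order $3,4,1,2$. In both cases the remaining integrand is at most a constant times
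\[
\Bigl(r_{12}^{3-\eps}\,(|y_3||y_4|)^{2-\eps}\,\theta^{1-\eps}\,r_{34}\,(r_{13}r_{14}r_{23}r_{24})^{3\eps}\Bigr)^{-2}.
\]
Since $|y_3-y_4|\ge\theta\sqrt{|y_3||y_4|}$, we have
\[
r_{34}\ge|x_3-x_4|^{1-\eps/2}\bigl(\theta\sqrt{|y_3||y_4|}\bigr)^{\eps/2}.
\]
The variables now separate. The integral of $(|y_3||y_4|)^{-4+3\eps/2}\theta^{-2+\eps}$ over $y_3,y_4\in\CC^2$ converges locally. Put $g(x)=|(x-x_1)(x-x_2)|^{-6\eps}$. The integral of $|x_3-x_4|^{-2+\eps}g(x_3)g(x_4)$ is $O(\int g^2)$, which is bounded uniformly in $p_1,p_2$. Finally, $r_{12}^{-6+2\eps}$ is locally integrable on $\CC^3$. Hence $\cG\subset\cL$.

\medskip\noindent\emph{Case (c).} For $s,t\in\{2,3,4\}$, let $\theta_{st}$ be the sine of the angle between the complex lines $p_1p_s$ and $p_1p_t$. Let $\theta$ be the largest of the three. Then $\|1st\|\asymp r_{1s}r_{1t}\theta_{st}$.

Choose $k$ such that $\mathcal I\otimes N_4^k$ is globally generated. Its sections give polynomials in the $p_s$ that vanish on collinear quadruples, so they are $O(\theta)$. A local generator of $N_4$ has size $\gtrsim\prod r_{st}$. So a local section $b$ of $\mathcal I$ satisfies
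\[
|b|\lesssim\min\Bigl(1,\ \theta\prod_{s<t}r_{st}^{-k}\Bigr)\le\theta^{2\eps}\prod_{s<t}r_{st}^{-2k\eps}.
\]
A local section of $\cG$ is $O(|p_1^d\wedge\dots\wedge p_4^d|)=O(\prod\rho_s)$. Apply \eqref{cint} in the order $2,3,4,1$, and use $\rho_1\lesssim(r_{12}r_{13}r_{14})^{1/3}$. For a section of $\mathcal I\cG$, the remaining integrand is at most a constant times
\[
\Bigl(\prod_{t=2}^4r_{1t}^{-16/3+4\eps/3}\prod_{s<t}r_{st}^{-4k\eps}\Bigr)\cdot\Bigl(\theta^{4\eps}\,(\theta_{23}\theta_{24}\theta_{34})^{-2(4+\eps)/3}\Bigr).
\]
Use polar coordinates centred at $p_1$. The radial measure is $\prod r_{1t}^5\,dr_{1t}$, and $r_{st}\ge|r_{1s}-r_{1t}|$. By H\"older's inequality, for small $\eps$ the first factor has a finite radial integral, uniformly in the directions.

The second factor is a function on $(\PP^2)^3$. Where two directions meet, its pole has order $2(4+\eps)/3<4$, in real codimension $4$. Where all three meet, its pole has order $8-2\eps<8$, in real codimension $8$. So it is integrable, and $\mathcal I\cG\subset\cL$. \qed

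\begin{thebibliography}{ABCH}

\bibitem[AP]{AP} D. Agostini and J. Park, \emph{Determinantal ideals of secant varieties}, preprint, arXiv:2510.01895.

\bibitem[ABCH]{ABCH} D. Arcara, A. Bertram, I. Coskun and J. Huizenga, \emph{The minimal model program for the Hilbert scheme of points on $\PP^2$ and Bridgeland stability}, Adv. Math. 235 (2013), 580--626.

\bibitem[BB]{BB} W. Buczy\'nska and J. Buczy\'nski, \emph{Secant varieties to high degree Veronese reembeddings, catalecticant matrices and smoothable Gorenstein schemes}, J. Algebraic Geom. 23 (2014), 63--90.

\bibitem[BK]{BK} J. Buczy\'nski and H. Keneshlou, \emph{Cactus scheme, catalecticant minors, and scheme theoretic equations}, preprint, arXiv:2410.21908.

\bibitem[CJ]{CJ} M. L. Catalano-Johnson, \emph{The possible dimensions of the higher secant varieties}, Amer. J. Math. 118 (1996), 355--361.

\bibitem[CLPS]{CLPS} D. Choi, J. Lacini, J. Park and J. Sheridan, \emph{Singularities and syzygies of secant varieties of smooth projective varieties}, preprint, arXiv:2502.19703.

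\bibitem[CP]{CP} D. Choi and J. Park, \emph{Effective results on projective normality of the first and second secant varieties}, preprint, arXiv:2606.30002.

\bibitem[ENP]{ENP} L. Ein, W. Niu and J. Park, \emph{Singularities and syzygies of secant varieties of nonsingular projective curves}, Invent. Math. 222 (2020), 615--665.

\bibitem[FH]{FH} K. Furukawa and K. Han, \emph{On the prime ideals of higher secant varieties of Veronese embeddings of small degrees}, arXiv:2410.00652.

\bibitem[Kan]{Kan} V. Kanev, \emph{Chordal varieties of Veronese varieties and catalecticant matrices}, J. Math. Sci. (N. Y.) 94 (1999), 1114--1125.

\bibitem[Kat]{Katz} S. Katz, \emph{The desingularization of $\Hilb^4\PP^3$ and its Betti numbers}, in ``Zero-dimensional schemes (Ravello, 1992)'', de Gruyter, Berlin, 1994, 231--242.

\bibitem[KMM]{KMM} Y. Kawamata, K. Matsuda and K. Matsuki, \emph{Introduction to the minimal model problem}, Adv. Stud. Pure Math. 10 (1987), 283--360.

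\bibitem[LO]{LO} J. M. Landsberg and G. Ottaviani, \emph{Equations for secant varieties of Veronese and other varieties}, Ann. Mat. Pura Appl. (4) 192 (2013), 569--606.

\bibitem[Rai]{Rai} C. Raicu, \emph{$3\times3$ minors of catalecticants}, Math. Res. Lett. 20 (2013), 745--756.

\bibitem[St]{St} V. Strassen, \emph{Rank and optimal computation of generic tensors}, Linear Algebra Appl. 52/53 (1983), 645--685.

\bibitem[We]{We} J. Weyman, ``Cohomology of Vector Bundles and Syzygies'', Cambridge Tracts in Mathematics 149, Cambridge University Press, 2003.

\end{thebibliography}
\end{document}
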